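# Chiral long-range order from block spins in Heisenberg antiferromagnets on kagome and triangular lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The block-spin treatment of the spin-1/2 Heisenberg antiferromagnet is carried to second order, with errors controlled uniformly in the volume. When the spins of the triangular blocks are screened, a suitable exchange between blocks gives an Ising interaction between their chiralities. We use it to prove that, on both the kagome and the triangular lattice, there is an open set of periodic, positive, nearest-neighbour couplings for which time reversal is spontaneously broken at zero and low temperature. The chirality of one block per cell is arbitrarily close to saturation, spin correlations decay exponentially, and the two chiral ground states are gapped.

---

Frustrated antiferromagnets have long been expected to be able to break time reversal without forming magnetic moments [1,2]. Subrahmanyam [3] examined this possibility on the kagome and triangular lattices by keeping the four lowest states of each triangular block. His effective Hamiltonian does not contain the chirality itself, and his chiral trial states have high energy. The kagome expansion was later developed further [4] and taken to second order [5], where the chirality enters only linearly, in a three-block term. These expansions are formal. Spontaneous chirality has been found numerically with further-neighbour exchange [6], and exactly in models with anisotropic or multi-spin interactions [2,7]. We know of no proof for a spin-1/2 Hamiltonian containing only isotropic two-spin exchange. In this letter we give one, on the two lattices of Ref. [3], by making the block-spin method rigorous for periodically modulated bonds.

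The Hamiltonian and the chirality of a block are

$$H=\sum_{\langle ij\rangle}J_{ij}\,\vec s_i\cdot\vec s_j ,\qquad \chi=\tfrac{2}{\sqrt3}\,\vec s_1\cdot(\vec s_2\times\vec s_3),\tag{1}$$

with $\|\chi\|=1/2$. Time reversal $\Theta$ preserves $H$ and reverses $\chi$. An equilibrium state means an infinite-volume KMS state if $T>0$, and a ground state if $T=0$. A ground state $\omega$ is gapped if, for some $\Delta_0>0$ and all local $A$,

$$\omega(A^\dagger[H,A])\ge\Delta_0\big(\omega(A^\dagger A)-|\omega(A)|^2\big).\tag{2}$$

**Theorem.** *There is an integer $L$ with the following property on both lattices. For every $\delta>0$ there are nearest-neighbour couplings $J_{ij}>0$, periodic with a cell of $L\times L$ blocks, and a $T_0>0$, such that for $0\le T\le T_0$ there are two equilibrium states $\omega_\pm$, exchanged by time reversal, for which:*

*(a) $\pm\omega_\pm(\chi_x)\ge\frac12-\delta$ in every cell $x$, where $\chi_x$ is the chirality of a fixed block of the cell;*

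*(b) spin rotations are unbroken, and all truncated correlations decay exponentially;*

*(c) at $T=0$ both states are gapped.*

*The same holds for all couplings that are uniformly close enough to these, periodic or not.*

The symmetric state $\omega=(\omega_++\omega_-)/2$ therefore has chiral long-range order, $\liminf_{|x-y|\to\infty}\omega(\chi_x\chi_y)\ge(\frac12-\delta)^2$ for $\delta<\frac12$, and no magnetic order.

We first find the chiral interaction for cells of four spins. We then show that it determines the states of the infinite system, and finally transfer it to the two lattices.

Let $\vec S=\vec s_1+\vec s_2+\vec s_3$. The $S=1/2$ space of a block is the product of a spin and a pseudospin with Pauli matrices $\vec\tau$, where $\tau^z=2\chi$ [3]. Let $p_a$ exchange the two spins other than $a$. On this space the $p_a$ square to one, anticommute with $\chi$ and sum to zero. They are thus the components of $\vec\tau$ along three directions at $120^\circ$ in the $xy$ plane, and we take $p_1=\tau^x$. Since $\vec s_a\cdot\vec S=\frac14-\frac12p_a$, the projection theorem gives

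$$\vec s_a\ \to\ \tfrac13(1-2p_a)\,\vec S .\tag{3}$$

No exchange between blocks can therefore produce $\tau^z$ in first order.

We screen $\vec S$ with a fourth spin $\vec s_0$, and couple two such cells, one unprimed and one primed:

$$h^0=\tfrac J2\big(\vec S^{\,2}-\tfrac34\big)+\vec s_0\cdot\vec S+\tfrac34,\qquad J\ge1,\tag{4}$$

$$V^0=\vec s_1\cdot\vec s_1{}'+\vec s_2\cdot\vec s_3{}'+\vec s_3\cdot\vec s_2{}'+\tfrac13\,\vec s_0\cdot\vec S'.\tag{5}$$

The kernel of $h^0$ consists of two singlets $|\pm\rangle$ with $\chi=\pm\frac12$, and we call its projector $P^0$. The other states with $S=1/2$ have energy 1. Those with $S=3/2$ have energy at least $(3J-1)/2$.

By (3), the first three terms of (5) project to

$$\Big[\tfrac13+\tfrac23(\tau^x\tau'^x-\tau^y\tau'^y)\Big]\,\vec S\cdot\vec S'.$$

On a singlet $\vec s_0=-\vec S$, so the last term of (5) cancels the $\frac13$. Acting on two singlets, $\vec S\cdot\vec S'$ gives a state of energy 2 and squared norm $3/16$. Also $(\tau^x\tau'^x-\tau^y\tau'^y)^2=2+2\tau^z\tau'^z$. The second-order energy on the four low states is therefore $-G^0$, with

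$$G^0=V^0(h^0+h'^0)^{-1}V^0=\tfrac1{12}(1+\tau^z\tau'^z)+O(1/J),\tag{6}$$

where the error comes from the $S=3/2$ states. This is a ferromagnetic Ising coupling of the chiralities.

To use (6) we need a criterion that does not depend on the high-energy levels of a cell. Place cells on $\mathbb Z^2$, each with an even number of spins and a Hilbert space of dimension $d$. Consider

$$H=\sum_xh_x+\lambda\sum_bV_b+\sum_xR_x .\tag{7}$$

Here $b=xy$ runs over nearest-neighbour pairs, and $V_b$ is a sum of exchange terms between a spin of $x$ and a spin of $y$. The term $R_x$ acts in the $3\times3$ square around $x$. All terms are Hermitian and invariant under rotations and $\Theta$.

Let $P_x$ project on two orthonormal singlets $|\pm\rangle$ of cell $x$, with $\Theta|\pm\rangle=|\mp\rangle$. Put $\Pi_x^\pm=|\pm\rangle\langle\pm|$ and $\tau_x^z=\Pi^+_x-\Pi^-_x$. For a bond, put $P_b=P_xP_y$, $h_b=h_x+h_y$ and $G_b=P_bV_bh_b^{-1}V_bP_b$.

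**Proposition 1.** *For all $d,B,\delta$ there is an $\eta>0$ with the following property. Suppose that $0<\lambda\le\eta$, that $h_xP_x=0$ and $h_x\ge\frac12(1-P_x)$, and that*

$$\|V_b\|\le B,\qquad \big\|G_b-\tfrac1{12}(1+\tau^z_x\tau^z_y)P_b\big\|\le\eta,\qquad\|R_x\|\le\eta\lambda^2 .\tag{8}$$

*Then at all sufficiently low $T\ge0$ there are equilibrium states $\omega_\pm$, exchanged by $\Theta$, which satisfy (b), (c) and $\omega_\pm(\Pi_x^\pm)\ge1-\delta$ for all $x$.*

The proof combines a local Schrieffer–Wolff transformation [8] with the space-time contours of quantum Pirogov–Sinai theory [9]. The estimate (12) below follows Yarotsky [10], who treated a unique ground state.

*Proof.* A spin operator has no matrix elements between singlets, so $V_bP_b$ excites both cells of $b$. Define

$$D_b=h_b^{-1}V_bP_b,\qquad\Gamma_b=D_b^\dagger-D_b,\qquad V_b^{\rm od}=V_bP_b+P_bV_b .$$

Then $\|D_b\|\le B$ and $[\sum_xh_x,\Gamma_b]=-V_b^{\rm od}$. Divide the bonds into four classes of disjoint bonds. Let $U=U_1U_2U_3U_4$, where $U_k$ is the product of the gates $e^{\lambda\Gamma_b}$ in class $k$. Each gate changes $\sum_x h_x$ by

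$$-\int_0^\lambda e^{-s\Gamma_b}V_b^{\rm od}e^{s\Gamma_b}\,ds .$$

Consequently $U^\dagger HU-\sum_x h_x$ is a sum of terms, each supported in the $7\times7$ square $N_x$ around some $x$. Their Taylor remainders in $\lambda$ are bounded in terms of $B$ alone.

The first-order terms are $\lambda(V_b-V_b^{\rm od})=\lambda(1-P_b)V_b(1-P_b)$, which lie between $\pm2\lambda Bh_b$. The second-order terms are $\lambda^2$ times

$$[V_b-\tfrac12V_b^{\rm od},\Gamma_b],\qquad [V_b,\Gamma_{b'}],\qquad-[V_b^{\rm od},\Gamma_{b'}],$$

where $b'\ne b$ overlaps $b$, and in the last term $b'$ belongs to a later class. Project each term on the singlet doublets of its support. The first gives $-G_b$. The others give zero, because $\Gamma_{b'}$ excites a cell on which $V_b$ does not act.

If a Hermitian $C$, supported on $X$, has zero projection, then Cauchy–Schwarz and $1-\prod_{X}P_y\le2\sum_Xh_y$ give

$$\pm\lambda^2C\le\|C\|\Big(\lambda^3+2\lambda\sum_{y\in X}h_y\Big).$$

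Together with (8), this shows that $6\lambda^{-2}U^\dagger HU$ equals, up to a constant,

$$K=K_0+\sum_xF_x,\qquad K_0=\sum_xk_x+\sum_{b=xy}\big(1-\Pi_x^+\Pi_y^+-\Pi_x^-\Pi_y^-\big),\tag{9}$$

where $k_x=6h_x/\lambda^2$. Each $F_x$ acts in $N_x$, retains the symmetries, and obeys

$$\pm F_x\le\epsilon\Big(1+\sum_{y\in N_x}k_y\Big),\qquad\epsilon={\rm const}(B)\,\eta .\tag{10}$$

The circuit $U$ has depth four and changes a one-cell operator by $O(\lambda)$. It therefore suffices to prove the conclusions for $K$ at small $\epsilon$.

Take a square $\Lambda$, freeze the cells outside it in $|+\rangle$, and keep only those $F_x$ with $N_x\subset\Lambda$. Write the inverse temperature of $K$ as $\beta=M\ell$, with $M\ge4$ and $\ell_0\le\ell\le2\ell_0$. The constant $\ell_0\ge49$ will be fixed first, and $\epsilon$ afterwards. For operators $A,A'$ supported in squares $X,X'\subset\Lambda$, consider

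$$Z(z,z')={\rm Tr}\,(1+zA)\,e^{-(M-m)\ell K}(1+z'A')\,e^{-m\ell K}.$$

In each of the $M$ time slices we expand

$$e^{-\ell K}=\sum_I\mathcal T_I,\qquad \mathcal T_I=\sum_{I'\subset I}(-1)^{|I\setminus I'|}\exp\Big[-\ell\Big(K_0+\sum_{x\in I'}F_x\Big)\Big].\tag{11}$$

Between slices we insert, in every cell, the projectors $\Pi^+$, $\Pi^-$ and $1-P$, labelled by $\sigma=+,-,*$. A configuration consists of the sets $I_t$, the labels $\sigma_t$, and a choice of which insertions $zA$, $z'A'$ are present. Let $Y_t$ be the union of the $N_x$ with $x\in I_t$ and of the squares $X,X'$ of any insertions in slice $t$. Only configurations with $\sigma_{t+1}=\sigma_t$ outside $Y_t$ contribute.

The terms of $K_0$ that miss $Y_t$ commute with everything in the slice. They give a factor at most $e^{-\ell n_t}$, where $n_t$ counts the bonds missing $Y_t$ whose labels are neither $++$ nor $--$.

Let $K_0'$ contain the remaining terms of $K_0$. The remaining factor of $\mathcal T_I$ is the integral over $[0,1]^I$ of $\prod_{x\in I}\partial_{\zeta_x}$ applied to

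$$f(\zeta)=\exp\Big[-\ell\Big(K_0'+\sum_{x\in I}\zeta_xF_x\Big)\Big].$$

For complex $|\zeta_x|\le1/\epsilon\ell$, (10) and $\ell\ge49$ show that the Hermitian part of $K_0'+\sum\zeta_xF_x$ is at least $-|I|/\ell$. Hence $\|f\|\le e^{|I|}$. For $\epsilon$ small enough, Cauchy's estimate bounds the remaining factor by

$$(2e\,\epsilon\ell)^{|I|}\le e^{-\ell|I|}.\tag{12}$$

Call a cube $(x,t)\in\mathbb Z^2\times\mathbb Z_M$ *good*, with sign $\pm$, if the $3\times3$ square around $x$ misses $Y_t$ and carries only the label $\pm$ at time $t$. All other cubes are *bad*. Two cubes are adjacent if their coordinates differ by at most one. Adjacent good cubes have the same sign. A *contour* $\gamma$ is a connected component of the bad cubes, together with the configuration on it and the signs of the adjacent good cubes. We write $|\gamma|$ for its number of cubes.

Each component of the complement of a contour receives a single sign. To see this, mark the links from $\gamma$ to the $+$ cubes of that component. Every triangle of mutually adjacent cubes contains an even number of marked links, and a distant loop around the time direction contains none. These loops generate all cycles modulo two. If both signs occurred, a path in $\gamma$ and a path in the component would form a cycle with exactly one marked link, which is impossible.

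We may therefore speak of $\pm$ contours, according to the sign of the infinite component. The *hull* of $\gamma$ is its union with the finite components.

In each slice the operator is a tensor product over the connected bad regions, with rank-one projectors on the good cells. The projector between $(x,t-1)$ and $(x,t)$ has rank one unless both cubes are bad. The weight of a configuration is thus a product of contour weights $w(\gamma)$, each being the weight of the configuration that contains only $\gamma$.

Let $n(\gamma)$ be the contribution of $\gamma$ to $\sum_t(|I_t|+n_t)$, and let a bar denote the enlargement of a square by one layer. Every bad cube lies within distance one of $Y_t$, or has one of the $n_t$ bonds in its $3\times3$ square. So $|\gamma|\le81\,n(\gamma)$, plus $|\bar X|$ or $|\bar X'|$ for each insertion in $\gamma$. The trace costs at most $d^{|\gamma|}$.

Given $\kappa>0$, take $\ell_0\ge162(\kappa+\ln d)$ and

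$$|z|\le z_A=(de^\kappa)^{-|\bar X|}/\|A\|,$$

and likewise for $z'$. Then (12) gives

$$|w(\gamma)|\le e^{-\kappa|\gamma|-\ell n(\gamma)/2}.\tag{13}$$

For a finite set $\Omega$ of cubes with connected complement, let $Z_\pm(\Omega)$ be the total weight of the configurations with exterior sign $\pm$ and all bad cubes in $\Omega$. Then $Z(z,z')=Z_+(\bar\Lambda\times\mathbb Z_M)$. Summing recursively over the interiors of external contours, we write $Z_+(\Omega)$ as a sum over families of mutually non-adjacent $+$ contours, with weights

$$\tilde w(\gamma)=w(\gamma)\prod_{C}\frac{Z_-(C^\circ)}{Z_+(C^\circ)}.\tag{14}$$

Here $C$ runs over the finite components of sign $-$, and $C^\circ$ is $C$ without the cubes adjacent to $\gamma$. The same construction applies to $Z_-$.

Time reversal is antiunitary, so it does not make $Z_+$ and $Z_-$ equal. At $z=z'=0$ it makes them complex conjugates. The ratios in (14) then have modulus one, provided they are defined.

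We use the Kotecký–Preiss theorem [11] in the following form. Suppose that for every $\gamma$ the sum of $|\tilde w(\gamma')|e^{2|\gamma'|}$, over all $\gamma'$ overlapping or adjacent to $\gamma$, is at most $|\gamma|$. Then the partition function is nonzero, and its logarithm is an absolutely convergent sum $\sum\Phi(\mathcal C)$ over connected clusters of contours. Each $\Phi(\mathcal C)$ is a combinatorial factor times the product of the weights, and

$$\sum_{\mathcal C\ni\gamma}|\Phi(\mathcal C)|e^{|\mathcal C|}\le|\tilde w(\gamma)|e^{2|\gamma|},$$

where $|\mathcal C|$ is the total size of the cluster.

A cube in the hull of $\gamma$ lies within distance $|\gamma|$ of $\gamma$. The number of contours of size $n$ whose hull contains a given cube is therefore at most ${\rm const}^n$. We can thus fix an absolute constant $\kappa$ such that $|\tilde w(\gamma)|\le16\,\theta e^{-\kappa|\gamma|}$, with $\theta\le1$, implies convergence and

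$$\sum_{\mathcal C\to u}|\Phi(\mathcal C)|\,e^{|\mathcal C|}\le\theta/10 .\tag{15}$$

The sum is over clusters having a contour whose hull contains the cube $u$.

We claim, by induction on $|\Omega|$, that $Z_\pm(\Omega)\neq0$ and that its modulus is within a factor 2 of its value at $z=z'=0$. Assume this for smaller sets. A ratio in (14) has modulus one unless $C$ contains the location of an insertion. This happens for at most two components, and each such ratio is at most 4. So (15) holds with $\theta=1$. Only clusters reaching an insertion depend on $z,z'$, and they change $\ln Z_\pm$ by at most $4/10<\ln2$. This proves the claim.

Now take $z'=0$ and $A=1-\Pi_x^+$. A $+$ contour with $n(\gamma)=0$ consists of the insertion alone and has weight $z\langle+|A|+\rangle=0$. So (15) holds for $Z_+$ with $\theta=e^{-\ell/2}$. Cauchy's estimate for $\partial_z\ln Z$ gives

$$\langle1-\Pi_x^+\rangle\le(de^\kappa)^9e^{-\ell/2},$$

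which is as small as we wish for large $\ell_0$.

For general $A,A'$, the truncated correlation is $\partial_z\partial_{z'}\ln Z$ at the origin. Only clusters reaching both insertions contribute. If the insertions are at space-time distance $r$, these clusters have $|\mathcal C|\ge r/3$. The correlation is therefore at most ${\rm const}(A,A')\,e^{-r/3}$, uniformly in $\Lambda$ and $\beta$.

To obtain the gap, let $M\to\infty$ at fixed $\Lambda$ and $\ell=\ell_0$. Take $A=|\phi\rangle\langle\psi|$ and $A'=A^\dagger$, where $\psi$ is a ground state and $\phi\perp\psi$ is an eigenvector with excitation energy $E$. The correlation is a positive constant times $e^{-m\ell_0E}$, so $E\ge1/(3\ell_0)$. The finite-volume ground state is thus unique and uniformly gapped.

Finally let $\Lambda\to\mathbb Z^2$ along a subsequence. The limits are KMS states or ground states [12], and they inherit all these bounds, including (2). They are rotation invariant because $|+\rangle$ is a singlet. Undoing $U$ gives $\omega_+$, and time reversal gives $\omega_-$. ∎

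Proposition 1 applies at once to (4) and (5), with $V^0$ acting from each cell to its right and upper neighbours. This translation-invariant antiferromagnet, with four spins per cell, therefore has properties (a)–(c) for large $J$ and small $\lambda$.

We next realize this cell with nearest-neighbour kagome bonds. Say that $h_n\to h$ *through* a fixed isometry $W$ if $e^{-h_n}\to We^{-h}W^\dagger$, where additive constants may be included in $h_n$. Successive limits of this kind can be composed by taking a diagonal sequence.

**Proposition 2.** *There is an even $L$ such that, for every $\delta>0$, one can find an isometry $W$ from the four-spin space to a kagome cell of $L\times L$ blocks, and nonnegative nearest-neighbour couplings $V$ between horizontally or vertically adjacent cells, with the following properties.*

*(i) $(W\otimes W)^\dagger V(W\otimes W)=V^0$ in both directions.*

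*(ii) The chirality of one block is mapped by $W^\dagger(\cdot)W$ to $c$ times that of the four-spin cell, with $c\ge1-\delta$.*

*(iii) For every $J$ there are Hamiltonians $h_n$ in the cell, with nonnegative nearest-neighbour couplings, such that $h_n\to h^0$ through $W$.*

The subdivision and crossing devices below are adapted from Hamiltonian simulation [13]. Those simulation theorems do not themselves give long-range order, since they need couplings that grow with the system or allow an extensive error. Here the devices act only inside a fixed finite cell.

*Proof.* We use one elementary limit. Let $h_*\ge0$, let $W$ map onto its kernel, and suppose $W^\dagger v_1W=0$. As $\Delta\to\infty$,

$$\Delta h_*+\sqrt\Delta\,v_1+v_0\ \to\ W^\dagger(v_0-v_1h_*^{-1}v_1)W\quad\text{through }W.\tag{16}$$

To check this, call the right side $h$ and add to the left side a constant $\mu$ with $h+\mu>0$. The excited block is of order $\Delta$, and its Schur complement tends to $h+\mu$. The operator is therefore eventually positive, and its inverse tends to $W(h+\mu)^{-1}W^\dagger$. Continuous functional calculus gives (16).

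Our first use of (16) is a block-spin step with larger blocks. Take a tree whose sites consist of a *root* and disjoint adjacent pairs, called dimers. Put coupling 1 on the dimers and $g>0$ on the other bonds. Its sublattices differ by one site, so by the Lieb–Mattis theorem [14] its ground space is a single doublet $\psi_\uparrow$, $\psi_\downarrow=S^-\psi_\uparrow$. On this doublet $\vec s_i\to c_i\vec S$, where $\vec S$ is now the spin of the tree and

$$c_i=\langle\psi_\uparrow|[S^+,s_i^-]|\psi_\uparrow\rangle=\langle\psi_\downarrow|s_i^-|\psi_\uparrow\rangle .\tag{17}$$

Rotate one sublattice by $\pi$ about the $z$ axis. By the Perron–Frobenius theorem, each of the two vectors then has nonzero coefficients of a single sign. Hence every $c_i$ is nonzero, and neighbouring sites of the tree have opposite signs. At the root $c_i\to1$ as $g\to0$.

By (16) with $v_1=0$, any spin may thus be replaced by a strongly coupled tree. A bond of strength $J'$ between two spins becomes a bond of strength $J'/c_ic_j$ between chosen sites of their trees.

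We first replace each of the four spins by such a path, and attach the bonds of $h^0$ to the roots. The paths are long enough that each term of $V^0$, on each of the four sides of the cell, can use its own site. We call these sites *ports*. At this stage couplings of either sign are allowed.

Draw the resulting graph in the cell, with the ports near the boundary and facing their partners in the adjacent cells. Let the roots $1,2,3$ bound a small empty triangle. The other bonds inside the cell may have simple crossings.

To remove the crossings, add two spins $p,q$ and use (16) with

$$h_*=\vec s_p\cdot\vec s_q+\tfrac34,\qquad v_1=\vec s_p\cdot\sum_i\alpha_i\vec s_i .$$

The isometry appends a singlet. Up to a constant, the induced interaction is

$$-\tfrac12\sum_{i<j}\alpha_i\alpha_j\,\vec s_i\cdot\vec s_j.\tag{18}$$

With two nonzero $\alpha_i$, this subdivides a bond of either sign by a new spin $p$ carrying a pendant spin $q$. Subdivide until each crossing is closely surrounded by four new spins $i,j,k,l$, in cyclic order. Replace the crossing bonds $ik$ and $jl$ by one more pair $p,q$, with $p$ joined to all four spins and

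$$\alpha_i\alpha_k=-2J_{ik},\qquad\alpha_j\alpha_l=-2J_{jl}.$$

The four unwanted terms of (18) are cancelled by bonds $ij,jk,kl,li$ running around the crossing. We obtain a planar graph with an even number of spins. This graph does not depend on the values of the couplings.

To place it on the lattice, regard the kagome sites as the edges of a honeycomb lattice. Neighbouring sites are edges that share a vertex, and the blocks are the up vertices. A cell consists of the $3L^2$ edges at $L\times L$ up vertices. Along its sides, each down vertex has two edges in one cell and one in the next.

Cut every bond of the planar graph, except the three sides of the triangle $123$, at one point. Bonds between cells are cut at the boundary. Each spin is then the centre of a star of half-bonds. For large even $L$ we can trace these stars by disjoint connected sets of honeycomb edges, called *skeletons*, which share only the following vertices:

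- The skeletons of $1,2,3$ each contain one edge of a common up vertex.
- Each cut bond has one *contact* vertex, where two edges belong to one skeleton and the third belongs to the other. If the half-bonds arrive along one edge each, we add the third edge to one of them.

Choose a root in each skeleton, using the edges at the common vertex for $1,2,3$. Since the lattice can be made arbitrarily fine, we may keep the common vertex, the other roots and the contacts far apart. We also keep them far from the boundary, except for the contacts between cells, which lie on the sides and far from the corners.

At each contact, declare the two edges of the same skeleton to be a dimer. Delete the roots and these dimers from the cell. The remaining edges are even in number. They form a connected graph, because every deletion can be bypassed around neighbouring hexagons. They can therefore be partitioned into dimers [15]: orient them arbitrarily, reverse paths joining vertices of odd in-degree until all in-degrees are even, and pair the edges pointing to the same vertex.

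No dimer joins two different skeletons, since at most one edge remained at any shared vertex. Add to each skeleton the dimer partners of its sites. The resulting sets are disjoint and connected, and each consists of a root and dimers. In each set choose a spanning tree that contains its dimers, and give it the couplings 1 and $g$. Give the leftover dimers coupling 1. These bonds, with the ground energy subtracted, form $h_*$.

At a contact, the two sites $i,i'$ of the dimer have $c_ic_{i'}<0$, and both are neighbours of the third site $j$, for which $c_j\ne0$. An effective coupling of either sign is thus obtained from a *positive* coupling on one of the bonds $ij$, $i'j$. The three couplings of the triangle $123$ are positive and join roots, for which $c_i>0$ at small $g$. They are realized on the block at the common vertex.

A last application of (16), composed with the earlier ones, gives (iii). The total isometry depends only on the geometry and on $g$. It maps each port spin to a fixed nonzero multiple of the corresponding $\vec s_a$, so the contacts between cells give (i). It multiplies the chirality by six root coefficients, each tending to 1 as $g\to0$, which gives (ii). The geometry, and hence $L$, is independent of $g$. ∎

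*Proof of the theorem.* Fix $W$ and $V$ from Proposition 2, with a small $\delta'$ in place of $\delta$. This fixes $d$ and $B$. Take $\eta$ from Proposition 1 for the same $\delta'$, and put $\lambda=\eta$. Choose $J$ so that the error in (6) is less than $\eta/2$.

Let $P_n$ be the spectral projector on the two lowest states of $h_n$. By (iii), $P_n\to WP^0W^\dagger$ and $\|h_nP_n\|\to0$, while the other eigenvalues eventually exceed $1/2$. The range of $P_n$ is a two-dimensional rotation-invariant space of an even number of spins, so it consists of singlets.

The operator $P_n\chi P_n$ is odd under $\Theta$, and by (ii) its eigenvalues on this range are $\pm m_n$ with $m_n\to c/2$. We take its eigenvectors as $|\pm\rangle$, with $|-\rangle=\Theta|+\rangle$. The corresponding $\tau^z$ tends to $W\tau^zW^\dagger$. In (7) we set $h=h_n(1-P_n)$ and move $h_nP_n$ into $R$.

On the range of $V_bP_b$, the resolvent $h_b^{-1}$ is the function $-1/\ln y$ of the operator $y=e^{-h_n}\otimes e^{-h_n}$. This function is continuous on $[0,e^{-1}]$ and vanishes at 0. By (i) and (iii), $G_b$ therefore tends to the image of $G^0$ under $W\otimes W$. For large $n$, all hypotheses of Proposition 1 hold, with strict inequalities in (8).

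We can now give every unused kagome bond a small positive coupling and include it in $R$. Any further uniformly small change of the couplings can be included in the same way. Proposition 1 gives (b), (c) and $\omega_+(\Pi_x^+)\ge1-\delta'$. Cauchy–Schwarz then gives $|\omega_+(\chi_x)-m_n|\le2\sqrt{\delta'}$, which implies (a) for small $\delta'$.

On the triangular lattice, the up triangles fall into three classes, each of which covers every site once. One class is the set of blocks used in Ref. [3]. The centres of this class and of a second class form a honeycomb lattice whose edges correspond to the sites. The bonds of these two classes thus form a kagome graph with the same blocks and the same sites. We use the kagome couplings on this graph. The bonds of the third class join neighbouring blocks, so we can give them small positive couplings and include them in $R$. ∎

Equation (6) also shows why no interaction between chiralities appears in the earlier expansions. It arises from the product of two noncommuting components of $\vec\tau$ on the same pair of blocks, whereas a single kagome bond involves only one $p_a$ on each block. Since the equilibrium state is unique at high temperature [12], the models constructed here have a phase transition at a positive temperature.

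The theorem does not decide the uniform models, and it does not improve the numerical bounds on their energies. Our couplings are strongly modulated, and we have not tried to make $L$ small or $T_0$ large. We make no claim of topological order.

In summary, we have turned the block-spin and chirality expansion into a criterion for the states of the infinite system. It shows that nearest-neighbour antiferromagnetic exchange alone can produce chiral long-range order on the kagome and triangular lattices. The order is nearly saturated on one block per cell, survives at positive temperature, and is stable under all small changes of the couplings.

**References**

[1] V. Kalmeyer and R. B. Laughlin, Phys. Rev. Lett. 59, 2095 (1987); G. Baskaran, Phys. Rev. Lett. 63, 2524 (1989).

[2] X. G. Wen, F. Wilczek and A. Zee, Phys. Rev. B 39, 11413 (1989).

[3] V. Subrahmanyam, *Block spins and chirality in Heisenberg model on Kagome and triangular lattices*, arXiv preprint (1994); Phys. Rev. B 52, 1133 (1995).

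[4] F. Mila, Phys. Rev. Lett. 81, 2356 (1998); C. Repellin, Y.-C. He and F. Pollmann, arXiv:1706.10105.

[5] C. Raghu, I. Rudra, S. Ramasesha and D. Sen, Phys. Rev. B 62, 9484 (2000); M. E. Zhitomirsky, arXiv:cond-mat/0501460.

[6] S.-S. Gong, W. Zhu and D. N. Sheng, Sci. Rep. 4, 6317 (2014); Y.-C. He, D. N. Sheng and Y. Chen, Phys. Rev. Lett. 112, 137202 (2014).

[7] H. Yao and S. A. Kivelson, Phys. Rev. Lett. 99, 247203 (2007); H. Yao and D.-H. Lee, Phys. Rev. Lett. 107, 087205 (2011).

[8] N. Datta, R. Fernández, J. Fröhlich and L. Rey-Bellet, Helv. Phys. Acta 69, 752 (1996); S. Bravyi, D. P. DiVincenzo and D. Loss, Ann. Phys. 326, 2793 (2011).

[9] C. Borgs, R. Kotecký and D. Ueltschi, Commun. Math. Phys. 181, 409 (1996); N. Datta, R. Fernández and J. Fröhlich, J. Stat. Phys. 84, 455 (1996).

[10] D. A. Yarotsky, Commun. Math. Phys. 261, 799 (2006), arXiv:math-ph/0412040.

[11] R. Kotecký and D. Preiss, Commun. Math. Phys. 103, 491 (1986); D. Ueltschi, Moscow Math. J. 4, 511 (2004).

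[12] O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2* (Springer, 1997), Sec. 6.2.

[13] S. Piddock and A. Montanaro, Quantum Inf. Comput. 17, 636 (2017); T. Cubitt, A. Montanaro and S. Piddock, arXiv:1701.05182; S. Bravyi, D. P. DiVincenzo, D. Loss and B. M. Terhal, Phys. Rev. Lett. 101, 070503 (2008).

[14] E. Lieb and D. Mattis, J. Math. Phys. 3, 749 (1962).

[15] A. Kotzig, Časopis Pěst. Mat. 82, 76 (1957).
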